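# Instance Optimal Regret in Isotonic, Heavy-Tailed Contextual Bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study contextual bandits whose $K$ reward functions are coordinatewise monotone on $[0,1]^d$, under noise that need not have any moment. For fixed $K$ and $d$ we determine, up to logarithmic factors, the smallest regret achievable at each individual instance and each finite horizon. Competing policies may be tailored to the instance. They are only required to choose a best arm at every context with frequency bounded away from zero, as random guessing does. The optimal regret is the value of an explicit covering program, and one policy attains it at all instances simultaneously, with no additive term. As a consequence, the minimax regret under a gap $\Delta$ is $\tilde\Theta(T^{1-1/d}\Delta^{-2/d})$, so a gap guarantees polylogarithmic regret exactly when $d=1$. A variant of the policy is instance optimal for the sum of the regret and the widths of honest confidence statements.

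## 1 Introduction

Bandit theory offers two kinds of guarantee. Minimax theory describes the hardest problem in a class. The theory of Lai and Robbins [16] describes each problem separately and finds one policy that is best at all of them. For nonparametric contextual bandits, the known optimality results are mostly of the first kind.

Chatterjee and Sen [4] introduced contextual bandits with isotonic rewards. For two arms and a scalar context, their elimination policy has regret $\tilde O(T^{2/3})$, which improves automatically to $\tilde O(\sqrt{kT})$ when the rewards have $k$ constant pieces. They asked whether adaptation extends to multivariate contexts, and whether instance dependent bounds, in particular logarithmic ones, are possible. Both are cases of a larger question: can one policy adapt to *every* monotone instance? We show that it can, in any dimension.

We begin with the model. Let $T\ge K\ge2$. An *instance* is a tuple $f=(f_1,\dots,f_K)$ of Borel, coordinatewise nondecreasing functions from $[0,1]^d$ to $[0,1]$. The contexts $X_t$ are i.i.d. uniform on $[0,1]^d$. In round $t$, a policy uses the past and an independent random seed to choose a map $x\mapsto A_t(x)$. It pulls $A_t=A_t(X_t)$ and observes $Y_t=f_{A_t}(X_t)+\varepsilon_t$. The errors are i.i.d. and independent of the contexts and the seed. Put $f_*=\max_af_a$, $\Delta_a=f_*-f_a$ and
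$$\mathrm{Regret}_T(\pi,f)=\sum_{t\le T}\mathbb E_f\,\Delta_{A_t}(X_t).$$
Our upper bounds use Assumption A, and our lower bounds use Assumption B.

**Assumption A.** For some $\kappa>0$, $\min\{\mathbb P(\varepsilon\le u),\mathbb P(\varepsilon\ge-u)\}\ge\frac12+\kappa u$ for all $u\in[0,1]$.

**Assumption B.** For some $J\ge1$, $\mathrm{KL}(\varepsilon\,\|\,\varepsilon+u)\le Ju^2$ for all $|u|\le1$.

Assumption A follows from the growth condition of [4], but our policies need not know $\kappa$. Gaussian and Cauchy errors satisfy both assumptions.

The policy that always plays the best arm of $f$ has no regret at $f$, so a lower bound at a single instance needs some restriction on policies. Lai and Robbins require subpolynomial regret at all instances, which no policy achieves here. We use an analogue of unbiasedness in hypothesis testing. Call a policy **$q$-unbiased** if, for every instance $g$, every context $x$ and every $n\le T$,
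$$\frac1n\sum_{t\le n}\mathbb P_g\big(g_{A_t(x)}(x)=g_*(x)\big)\ge q .$$
Random guessing is $1/K$-unbiased. Elimination policies that use valid confidence bands and randomize uniformly over the surviving arms are unbiased with $q$ close to $1/K$.

Our policy $\pi^*$ adds one mechanism to elimination.

1. It keeps confidence bands, and at each context it randomizes among the arms that could still be best.
2. On every box of contexts, it computes a lower confidence bound for the regret caused by this randomization. It then allows the same amount to be spent, throughout the box, on pulling arms *that have already been eliminated*.

Such pulls are useful because a low reward at $y$ is evidence against an arm at every $x\le y$.

**Theorem 1 (Informal).** *The policy $\pi^*$ is $0.9/K$-unbiased. For every instance $f$, every horizon $T$ and every $q$-unbiased policy $\pi$,*
$$\mathrm{Regret}_T(\pi^*,f)\le \tilde O(1)\cdot\mathrm{Regret}_T(\pi,f).$$

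The factor $\tilde O(1)$ does not depend on $f$, and $\pi$ may be designed with knowledge of $f$ and of the error law. The optimal regret is the value of the program (4) below. Evaluating it answers the question of [4] about logarithmic regret. Let $\mathrm{gap}(x)$ be the difference between the two largest of the numbers $f_a(x)$.

**Theorem 2 (Informal).** *Let $T^{-1/(d+2)}\le\Delta\le1/3$. Over instances with $\mathrm{gap}\ge\Delta$ everywhere, the minimax regret among all policies is $\tilde\Theta(T^{1-1/d}\Delta^{-2/d})$, and $\pi^*$ attains it. If the rewards are also Lipschitz, $\pi^*$ has regret $\tilde O(\Delta^{-(d+1)})$.*

### 1.1 Confidence Statements During the Experiment

Optimistic policies need not be unbiased, so we also study a benchmark that covers them. Suppose a policy must, in each round, either name a best arm or give a confidence interval for $f_*(X_t)$. It is charged its regret plus the lengths of its intervals. The usual analyses of elimination and of upper confidence bound policies bound this total.

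**Theorem 3 (Informal).** *A variant $\pi^\circ$ of $\pi^*$ minimizes this total at every instance, up to a factor $\tilde O(1)$, among all policies whose statements are valid.*

### 1.2 Background and Comparisons with Existing Literature

(i) *Nonparametric contextual bandits.* Under smoothness, the known optimal rates are indexed by a margin exponent [19] or a zooming dimension [20]. For multivariate monotone rewards, Dey, Danait, Bhore and Ghosh [7] obtain the minimax rate $T^{(d+1)/(d+2)}$ by binning. Foster, Rakhlin, Simchi-Levi and Xu [12] give gap dependent bounds for general classes. The lower bounds in these works concern the worst instance of a class.

(ii) *Instance optimality.* Graves and Lai [13] identified the asymptotically optimal regret in structured problems; see [8] for a general treatment. Lattimore and Szepesvári [17] showed that attaining it may require pulling arms known to be inferior. The general finite-time bounds of Wagenmaker and Foster [23] contain an additive cost for learning the optimal allocation. Our program is a finite-horizon Graves–Lai program with two additions: each context supplies a limited number of samples, and a constraint may be left unmet at a penalty. We are not aware of an earlier purely multiplicative guarantee at every instance of a nonparametric contextual bandit. Our unbiasedness condition is related to the fairness condition of [15].

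(iii) *Confidence bands and certificates.* Our bands are the sign test bands of Dümbgen and Johns [9] and Dümbgen and Lüthi [10], with boxes in place of intervals. See [6] for multivariate bands in white noise. The envelopes in our program are local moduli of continuity, as in [3]. Policies that report intervals appear in [5], and instance dependent bounds for certified Lipschitz optimization in [2]. Ma, Cai and Wei [18] determine minimax tradeoffs between regret and interval length.

(iv) *Techniques.* The sampling rule is a form of inverse gap weighting [1, 11], and a data driven global exploration rate is used in [12]. Our rate varies with the context and is a discrete strong maximal function [14]. The comparison with the program is a dual fitting argument, as in the analysis of set cover [22].

**Notation.** Vectors are ordered coordinatewise, $[x,y]=\{z:x\le z\le y\}$ is a box, and $|\cdot|$ is volume. Integrals are over $[0,1]^d$ unless indicated. Constants $C_d$ depend only on $d$. The symbols $\tilde O$ and $\tilde\Theta$ hide powers of $\log T$ and factors depending only on $d,K,\kappa,J,q$.

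**Outline.** Section 2 presents the policy and its regret. Section 3 treats confidence bands and inference. Section 4 discusses limitations, and Sections 5 and 6 contain the proofs.

## 2 Policy Description and Regret Bounds

### 2.1 Policy

Set
$$\ell=1+\log_2T,\qquad R=2\lceil\log_2\log_2(4T)\rceil+1,\qquad \eta=\log\big(50K(T+1)^{2d+3}\big).$$
A *grid level* is an element of $\{0,1/T,\dots,1\}$. A *grid box* is a box of positive volume whose corners have grid levels as coordinates.

Time is divided into stages $i=0,1,\dots$, and stage $i$ consists of $2R+2$ epochs of $2^i$ rounds each. Play stops at round $T$. The policy maintains nondecreasing band functions $L_a,U_a$ and a *budget* function $\gamma\ge0$. Initially $L_a\equiv0$, $U_a\equiv1$ and $\gamma\equiv0$. An epoch of length $n$ has four steps.

**Step 1: active arms.** Let $L_*=\max_aL_a$ and $U_*=\max_aU_a$. The *leader* $\hat a(x)$ is the first arm maximizing $L_a(x)$. The *active set* is $\mathcal A(x)=\{a:U_a(x)\ge L_*(x)\}$.

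**Step 2: sampling.** At context $x$, an arm $a\ne\hat a(x)$ is pulled with probability $P_a(x)=1/K$ if it is active. Otherwise it is pulled with probability
$$P_a(x)=\frac1K\min\Big\{1,\frac{\gamma(x)}{(U_*(x)-L_a(x))_+}\Big\},\tag{1}$$
where a ratio with zero denominator is read as $\infty$. The leader receives the remaining probability, which is at least $1/K$.

**Step 3: new budget.** Let $\psi(y)=\max\{-1,\min\{y,2\}\}$. For a grid box $B$, an arm $b$ and a grid level $v$, define
$$S=S(B,b,v)=\{x\in B:\ b\in\mathcal A(x),\ L_*(x)\ge v\},$$
$$Z(B,b,v)=\sum_{t\in\text{epoch}}\mathbf 1\{X_t\in S\}\,\psi(Y_t)\,\frac{\mathbf 1\{A_t=\hat a(X_t)\}-\mathbf 1\{A_t=b\}}{P_{A_t}(X_t)},$$
$$\Theta(B)=\frac1n\max_{b,v}\Big(Z(B,b,v)-4\sqrt{Kn|S|\eta}-2K\eta\Big)_+ .$$
The budget for the next epoch is
$$\gamma(w)=\max\{\Theta(B)/|B|:\ B\text{ a grid box containing }w\}.\tag{2}$$

**Step 4: new bands.** The bands are tightened using the data of the epoch, as in Section 3.1.

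### 2.2 Regret Analysis

A *design* is a Borel map $p$ from $[0,1]^d$ to probability vectors on the arms. For a design $p$ and a real sample size $m\ge1$, define the envelopes
$$\begin{aligned}\overline f_a(x)&=\max\Big\{v\le1:\ m\int_{y\ge x}(v-f_a(y))_+^2\,p_a(y)\,dy\le1\Big\},\\ \underline f(x)&=\min\Big\{v\ge0:\ m\int_{y\le x}(f_*(y)-v)_+^2\,dy\le1\Big\}.\end{aligned}\tag{3}$$
They describe how far $f_a(x)$ can be raised, and $f_*(x)$ lowered, without $m$ samples revealing the change. We have $\overline f_a\ge f_a$, $\overline f_a>0$ and $\underline f\le f_*$. By continuity in $v$, the first constraint is an equality when $\overline f_a(x)<1$, and the second when $\underline f(x)>0$.

The arms that the design fails to rule out, and the largest gap among them, are
$$\mathcal A^p(x)=\{a:\overline f_a(x)>\underline f(x)\},\qquad\theta^p(x)=\max_{a\in\mathcal A^p(x)}\Delta_a(x).$$
The set $\mathcal A^p(x)$ contains every best arm at $x$. The complexity of $f$ is
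$$\mathcal G_m(f)=m\inf_p\int\Big(\sum_ap_a\Delta_a+\theta^p\Big),\qquad \mathcal G^*_T(f)=\sup_{1\le m\le T}\mathcal G_m(f).\tag{4}$$
Thus one pays for exploration, and pays a penalty wherever an inferior arm is not ruled out. At $m=1$ no arm is ruled out, so $\mathcal G_1(f)=\int\max_a\Delta_a$.

**Theorem 4.** *Let $f$ be any instance.*

*(a) Under Assumption A, $\pi^*$ is $0.9/K$-unbiased and*
$$\mathrm{Regret}_T(\pi^*,f)\le C_dK\kappa^{-3}(\log T)^{2d+4}\,\mathcal G^*_T(f).$$

*(b) Under Assumption B, every $q$-unbiased policy $\pi$ satisfies*
$$\mathrm{Regret}_T(\pi,f)\ge\frac{q^3}{24J}\,\mathcal G_T^*(f).$$

The program is bounded by the cost of treating each box in a cover as an ordinary bandit. For a box $B$, with suprema and infima taken over its interior, let
$$\overline\Delta_b(B)=\sup\Delta_b,\qquad\underline\Delta_b(B)=(\inf f_*-\sup f_b)_+ .$$

**Proposition 1.** *For any finite covers $\mathcal B_1,\dots,\mathcal B_K$ of $[0,1]^d$ by boxes of positive volume,*
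$$\mathcal G_T^*(f)\le12K\ell^d\sum_b\sum_{B\in\mathcal B_b}\overline\Delta_b(B)\min\big\{T|B|,\ \underline\Delta_b(B)^{-2}\big\}.$$

**Corollary 1.** *Under Assumption A, the regret of $\pi^*$ obeys all of the following bounds.*

*(i) At every instance and for every $\Delta\in(0,1]$, it is $\tilde O\big(T^{1-1/d}\Delta^{-2/d}+T\Delta\,|\{\mathrm{gap}<\Delta\}|\big)$. In particular, it is always $\tilde O(T^{(d+1)/(d+2)})$.*

*(ii) If $\mathrm{gap}\ge\Delta$ everywhere and the $f_a$ are $1$-Lipschitz, it is $\tilde O(\Delta^{-(d+1)})$.*

*(iii) If all $f_a$ are constant inside each of $k$ boxes $B_i$ that tile the cube, with gaps $\Delta_{b,i}$, it is $\tilde O\big(\sum_{b,i}\min\{T|B_i|\Delta_{b,i},1/\Delta_{b,i}\}\big)$, and hence $\tilde O(\sqrt{kT})$.*

The next lower bound holds for all policies, unbiased or not.

**Lemma 1.** *Suppose Assumption B holds and $T^{-1/(d+2)}\le\Delta\le1/3$. Every policy has regret at least $c\,T^{1-1/d}\Delta^{-2/d}$ at some instance with $\mathrm{gap}\ge\Delta$ everywhere, where $c>0$ depends only on $d$ and $J$.*

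**Remark 1.** A good design may have to pull an arm where it is most obviously inferior. Take $d=K=2$, $\delta\le1/2$ and $f_2\equiv0$. Let $f_1=\delta$ on the triangle $\{x_1+x_2<1\}$ and $f_1=1$ elsewhere. Proposition 1, with the whole square as the only box, shows that $\pi^*$ has regret $\tilde O(\delta^{-2})$.

Now consider a design that uses arm 2 only in the triangle, and suppose $h=1/(2\delta\sqrt m)\le1$. On the strip $1-h<x_1+x_2<1$ we have $\overline f_2\ge2\delta>\underline f$. So the design pays at least $m\delta h/2=\sqrt m/4$ in (4).

#### 2.2.1 Overview of the regret upper bound

Suppose arm $b$ is still active on a set $G$ of contexts where it is inferior. Suppose also that observing $b$ near a point $y$ above $G$, to accuracy $s$, would eliminate it on $G$. Such an observation costs about $\Delta_b(y)/s^2$ in regret.

- If the regret on $G$ exceeds this price, Step 3 detects it. By (2), a box containing $G$ and extending towards $y$ then receives enough budget to make the observation.
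- Rule (1) initially overestimates the cost of pulling $b$, because $L_b$ is poor. The overestimate corrects itself within $R$ epochs (Lemmas 3 and 4).
- Hence, at the end of a stage, no observation could remove much more regret than it costs. This says that the remaining regret is, up to logarithms, a feasible dual solution of the covering program. Weak duality then bounds it by the cost of any design (Proposition 3).

## 3 Confidence Bands for Isotonic Median Functions

### 3.1 Band Construction

Fix an epoch, an arm $a$ and a grid box $B=[x',x'']$. Let $N$ be the number of pulls of $a$ during the epoch with context in $B$, and let $r=\lceil N/2+\sqrt{N\eta/2}\rceil$. If $1\le r\le N$, let $y_a^+(B)$ be the $r$th smallest and $y_a^-(B)$ the $r$th largest of the corresponding rewards. Otherwise put $y_a^\pm(B)=\pm\infty$. The updated bands are
$$U_a^{\rm new}(x)=\min\Big\{U_a(x),\min_{B:\,x'\ge x}y_a^+(B)\Big\},\qquad L_a^{\rm new}(x)=\max\Big\{L_a(x),\max_{B:\,x''\le x}y_a^-(B)\Big\}.$$
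The bands are nondecreasing in $x$ and nested in time, so the active sets only shrink.

### 3.2 Validity and Width of the Confidence Bands

Put $\Lambda=8\eta/\kappa^2$ and $\theta(x)=\max_{a\in\mathcal A(x)}\Delta_a(x)$.

**Proposition 2.** *Under Assumption A, there is an event $\mathcal E$ of probability at least $1-1/(10T)$ on which the following hold for every completed epoch, of length $n$ say.*

*(a) $L_a^{\rm new}\le f_a\le U_a^{\rm new}$ for every arm $a$. For all $x\le y$, with $M=n\int_{[x,y]}P_a$,*
$$U_a^{\rm new}(x)\le f_a(y)+\sqrt{\Lambda/M},\qquad L_a^{\rm new}(y)\ge f_a(x)-\sqrt{\Lambda/M}.$$

*(b) $\Theta(B)\le\int_B\theta$ for every grid box $B$. If $v$ is a grid level and $f_b\le v-\sigma$ on $B$ for some $\sigma>0$, then*
$$n\Theta(B)\ge\kappa\Big(n\int_{S(B,b,v)}\big(f_{\hat a(x)}(x)-f_b(x)\big)dx-\frac{3K\Lambda}{\sigma}\Big).$$

*Part (a) holds for any policy whose sampling probabilities are fixed at the start of each epoch.*

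### 3.3 Instance optimal inference

A *reporting policy* chooses, along with $A_t(x)$, a report for each $x$. A report is either an arm, claimed to be best at $x$, or an interval, claimed to contain $f_*(x)$. Its width is zero in the first case and the length of the interval in the second.

The policy is *honest* if, for every instance, round and context, its claim is true with probability at least $9/10$. Let $\mathrm{Loss}_T(\pi,f)$ be the regret plus the expected sum of the widths reported at $X_1,\dots,X_T$.

Define $\mathcal W_m$ and $\mathcal W_T^*$ as in (4), with $\theta^p$ replaced by
$$\omega^p=\big(\max_a\overline f_a-\underline f\big)\,\mathbf 1\{\#\mathcal A^p\ge2\}.$$
Note that $\mathcal W_1=1$ and $\mathcal W_m\le m$.

The policy $\pi^\circ$ uses the same epochs and bands as $\pi^*$. It reports $[L_*(x),U_*(x)]$ if $\#\mathcal A(x)\ge2$, and the leader otherwise. Its width is therefore $\omega=(U_*-L_*)\mathbf 1\{\#\mathcal A\ge2\}$. It applies (1) to all arms other than the leader, active or not. Its budget is (2) with $\Theta(B)=\int_B\omega$, computed from the current bands.

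**Theorem 5.** *Let $f$ be any instance.*

*(a) Under Assumption A, $\pi^\circ$ is honest and $\mathrm{Loss}_T(\pi^\circ,f)\le C_dK\kappa^{-3}(\log T)^{2d+4}\,\mathcal W^*_T(f)$.*

*(b) Under Assumption B, every honest policy $\pi$ has $\mathrm{Loss}_T(\pi,f)\ge\mathcal W_T^*(f)/(500J)$.*

## 4 Discussions

(i) Theorem 4 compares regret with regret, within the class of unbiased policies. Theorem 5 places no restriction on how arms are chosen, but charges for width. A policy that is biased and makes no confidence statements can beat either benchmark at particular instances. Lemma 1 is our only lower bound for such policies.

(ii) We have not optimized the powers of $K$ and $\log T$. The policies examine $T^{O(d)}$ boxes, so they run in polynomial time for fixed $d$, but we make no claim about their practical performance.

(iii) The proofs use the product structure of the context distribution through Lemma 5, and the fact that monotonicity can be exploited through axis-parallel boxes. We do not know whether a similar theorem holds for general context distributions or for convex rewards.

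## 5 Proofs

### 5.1 Regret bounds

#### 5.1.1 Proof of Theorem 4(a)

On $\mathcal E$, every best arm is always active and so has probability at least $1/K$. Hence $\pi^*$ is $0.9/K$-unbiased. Set
$$\Gamma_0=768K\Lambda R^d,\qquad\Gamma=2^{d+2}\Gamma_0,\qquad\Gamma'=4^{d+2}\ell^{d+1}\Gamma/\kappa.$$

Until the end of the proof of Proposition 3, we work on $\mathcal E$ and fix a completed stage with epoch length $n$. Number its epochs $0,\dots,2R+1$. A superscript $j$ marks an object in force during epoch $j$, and no superscript means $j=2R+1$. For every arm, $P_a^j$ is at least the right side of (1).

**Lemma 2.** *Let $x\le y$ and $\rho=\sqrt{\Gamma_0/(n|[x,y]|)}$. Then $U_*^R(x)\le f_*(y)+\rho$ and $L_*^R(y)\ge f_*(x)-\rho$.*

*Proof.* We first show that for every arm $b$,
$$U_b^R(x)>L_*^R(y)+\rho\ \Longrightarrow\ U_b^R(x)\le f_b(y)+\rho\ \text{ and }\ L_b^R(y)\ge f_b(x)-\rho.\tag{5}$$
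Under the hypothesis, $b$ is active throughout $[x,y]$ in epoch $0$. So Proposition 2(a) applies with $M\ge n|[x,y]|/K$, which gives (5).

If the hypothesis fails for $b$, then $U_b^R(x)\le L_*^R(y)+\rho\le f_*(y)+\rho$. Together with (5), this proves the first claim. For the second, let $b$ be best at $x$. Either (5) applies, or $f_*(x)\le U_b^R(x)\le L_*^R(y)+\rho$. ∎

The next lemma shows that a poor lower band cannot suppress exploration for long.

**Lemma 3.** *Let $j\in\{0,R+1\}$, $x\le y$, $s\ge1/T$ and $v\le U_b^{j+R}(x)$. Put $z_i=x+\frac iR(y-x)$, and for $0\le i<R$ let*
$$W_i=[z_i,z_{i+1}],\qquad M_i=n\int_{W_i}P_b^{j+i},\qquad D_i=\big(v-L_b^{j+i}(z_i)\big)_+.$$
*If $M_i\ge\dfrac{24\Lambda}{s(s+D_i)}$ for all $i$, then $U_b^{j+R}(x)\le f_b(y)+s/2$ and $L_b^{j+R}(y)\ge f_b(x)-s/2$.*

*Proof.* Let $\rho_i=\min\{1,\sqrt{\Lambda/M_i}\}$. Since the bands and rewards take values in $[0,1]$, Proposition 2(a) gives
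$$U_b^{j+i+1}(z_i)\le f_b(z_{i+1})+\rho_i,\qquad L_b^{j+i+1}(z_{i+1})\ge f_b(z_i)-\rho_i.\tag{6}$$
As $v\le U_b^{j+R}(x)\le U_b^{j+i+1}(z_i)$, the first inequality yields $f_b(z_{i+1})\ge v-\rho_i$. The second, at index $i+1$, then yields $D_{i+2}\le\rho_i+\rho_{i+1}$. Therefore
$$\rho_{i+2}^2\le s(s+\rho_i+\rho_{i+1})/24,\qquad i+2<R.$$

If $\rho_i,\rho_{i+1}\le cs/4$ with $c\ge1$, this gives $\rho_{i+2}\le\sqrt c\,s/4$, and then $\rho_{i+3}\le\sqrt c\,s/4$ as well. We may start with $c=4T$. By the choice of $R$,
$$\rho_{R-1}\le(4T)^{2^{-(R-1)/2}}s/4\le s/2.$$
Now use (6) at $i=R-1$ and monotonicity. ∎

**Lemma 4.** *Suppose $x\le y$, $s>0$, $n|[x,y]|s^2\ge\Gamma$ and $U_b(x)>f_b(y)+s$. Then $\Delta_b(y)>s/2$. Moreover, there are an epoch $j\in\{R+1,\dots,2R\}$ and a point $w\in[x,\frac{x+y}2]$ with*
$$\gamma^j(w)\le\frac{\Gamma\Delta_b(y)}{n|[x,y]|s^2}.$$

*Proof.* Let $V=|[x,y]|$, $y'=(x+y)/2$ and $v=f_b(y)+s$. Lemma 2 on $[y',y]$ gives $U_*^R(y')\le f_*(y)+s/2$. Since $v<U_b(x)\le U_*^R(y')$, we get $\Delta_b(y)>s/2$.

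Suppose the second claim fails. We apply Lemma 3 to $[x,y']$, starting at epoch $R+1$. Note that $s\ge1/T$. On $W_i$, during epoch $R+1+i$,
$$U_*-L_b\le f_*(y)+s/2-v+D_i\le\Delta_b(y)+D_i\le2\Delta_b(y)(s+D_i)/s.$$
By (1) and $nVs^2\ge\Gamma$, arm $b$ has probability at least $\Gamma/(2KnVs(s+D_i))$ there. Since $|W_i|=V/(2R)^d$,
$$M_i\ge\frac{\Gamma}{2K(2R)^d\,s(s+D_i)}\ge\frac{24\Lambda}{s(s+D_i)}.$$
Lemma 3 gives $U_b(x)\le f_b(y')+s/2<v$, a contradiction. ∎

**Proposition 3.** $n\int\theta\le2\Gamma'\,\mathcal G_T^*(f)$.

*Proof.* Let $m=n/(2\Gamma\ell^d)$. If $m<1$, then $n\int\theta\le n\,\mathcal G_1(f)\le\Gamma'\mathcal G_1(f)$. So assume $m\ge1$, fix a design $p$, and form the envelopes (3).

*Step 1: small boxes carry little information.* Fix $x$ and a function $s$ with values in $[0,1]$. By Lemma 5(a), the points $y\ge x$ with $n|[x,y]|s(y)^2\le\Gamma$ contribute at most $m\Gamma\ell^d/n=1/2$ to $m\int s^2$. The same holds for points $y\le x$. We use this twice.

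First suppose $\underline f(x)>0$, and take $s=(f_*-\underline f(x))_+$. Since $m\int_{y\le x}s^2=1$, some $y\le x$ has $n|[y,x]|s(y)^2>\Gamma$. Lemma 2 gives $L_*^R(x)>f_*(y)-s(y)=\underline f(x)$. Thus $L_*^R\ge\underline f$ everywhere. Because $\overline f_b>0$, we also get
$$b\notin\mathcal A^p(x)\ \Longrightarrow\ \overline f_b(x)\le\underline f(x)<L_*^R(x).\tag{7}$$

Next fix an arm $b$, and let $F_b=\{U_b>\overline f_b\}$. Define $s(x,y)=(\overline f_b(x)-f_b(y))_+$ when $y\ge x$ and $n|[x,y]|(\overline f_b(x)-f_b(y))_+^2>\Gamma$. Put $s(x,y)=0$ otherwise. On $F_b$ we have $\overline f_b<1$, so the constraint in (3) is an equality. Hence
$$m\int s(x,y)^2p_b(y)\,dy\ge\tfrac12\qquad\text{for all }x\in F_b.\tag{8}$$

*Step 2: dual feasibility.* Let
$$E_b=\{x:\ b\in\mathcal A(x),\ \Delta_b(x)>2\theta^p(x)\}.$$
On $E_b$ we have $b\notin\mathcal A^p(x)$ and $U_b\ge L_*\ge L_*^R$, so (7) gives $E_b\subseteq F_b$. We claim that for every $y$,
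$$n\int_{E_b}\Delta_b(x)\,s(x,y)^2\,dx\le\Gamma'\Delta_b(y).\tag{9}$$

If $s(x,y)>0$, then $y_i-x_i>16/T$ for all $i$ and $s(x,y)>4/T$, because $\Gamma\ge16$. Split the points $x\in E_b$ with $s(x,y)>0$ into groups according to
$$r_i/2<y_i-x_i\le r_i\quad(i\le d),\qquad2\sigma<s(x,y)\le4\sigma,$$
where $r_1,\dots,r_d,4\sigma\in\{1,\frac12,\frac14,\dots\}$. There are at most $\ell^{d+1}$ nonempty groups, and each has $\sigma>1/T$. Fix a nonempty group $G$ and a point $x_0\in G$.

Let $B$ be the grid box obtained by rounding down both corners of $[(y-r)_+,y]$. It lies below $y$ and contains both $G$ and $[x_0,\frac{x_0+y}2]$. Its volume is at most $\prod_i2r_i\le4^d|[x_0,y]|$. Lemma 4 applies to $x_0$, $y$ and $s(x_0,y)$. It shows that $\Delta_b(y)>\sigma$. By (2), it also shows that the value $\Theta(B)$ computed from some epoch $j\ge R$ satisfies
$$n\Theta(B)\le4^{d-1}\Gamma\Delta_b(y)/\sigma^2.\tag{10}$$

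We now bound the same $\Theta(B)$ from below. Choose a grid level $v\in[f_b(y)+\sigma,f_b(y)+2\sigma]$. Then $f_b\le v-\sigma$ on $B$. Let $x\in G$. Arm $b$ is active at $x$ in epoch $j$, and (7) gives
$$L_*^j(x)>\underline f(x)\ge\overline f_b(x)>v.$$
So $G\subseteq S(B,b,v)$ in that epoch.

The leader $a=\hat a^j(x)$ satisfies $\overline f_a(x)\ge f_a(x)\ge L_*^j(x)>\underline f(x)$. Hence $a\in\mathcal A^p(x)$ and $\Delta_a(x)\le\theta^p(x)<\Delta_b(x)/2$. It follows that $f_a(x)-f_b(x)\ge\Delta_b(x)/2$ on $G$. The integrand in Proposition 2(b) is nonnegative on the rest of $S(B,b,v)$, so
$$n\Theta(B)\ge\kappa\Big(\frac n2\int_G\Delta_b-\frac{3K\Lambda}\sigma\Big).$$
Combining this with (10), $\sigma<\Delta_b(y)$ and $12K\Lambda\le\Gamma$ gives
$$n\int_G\Delta_b\le\frac{4^d\Gamma\Delta_b(y)}{\kappa\sigma^2}.$$
Since $s(x,y)^2\le16\sigma^2$ on $G$, summing over the groups proves (9).

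*Step 3: weak duality.* Multiply (8) by $n\Delta_b(x)$, integrate over $E_b$, exchange the integrals and apply (9). This gives
$$n\int_{E_b}\Delta_b\le2\Gamma'm\int p_b\Delta_b.$$
Pointwise, $\theta\le2\theta^p+\sum_b\Delta_b\mathbf 1_{E_b}$. Since $n\le\Gamma'm$,
$$n\int\theta\le2\Gamma'm\int\Big(\theta^p+\sum_bp_b\Delta_b\Big).$$
Take the infimum over $p$. ∎

We can now finish the proof of Theorem 4(a). Given the past, the expected regret of a round is $\int\sum_aP_a\Delta_a$, which never exceeds $\mathcal G_1(f)$. So stage $0$ and the event $\mathcal E^c$ together contribute at most $(2R+3)\mathcal G_1(f)$.

On $\mathcal E$, consider a round in the stage that follows the one in Proposition 3. Active arms, including the leader, have gap at most $\theta$. An inactive arm has $P_a\Delta_a\le P_a(U_*-L_a)\le\gamma/K$, where $\gamma$ is the current budget. This budget was computed from epoch $2R+1$ or later. So Proposition 2(b) and Lemma 5(b) give $\int\gamma\le(2\ell)^d\int\theta$, and the round costs at most $2(2\ell)^d\int\theta$.

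That stage has at most $8Rn$ rounds, and at most $\ell$ stages are completed. Therefore
$$\mathrm{Regret}_T(\pi^*,f)\le\big(2R+3+32R\,\ell\,(2\ell)^d\,\Gamma'\big)\,\mathcal G_T^*(f).$$
The claim follows because $\ell$, $\eta$ and $R^{d+1}$ are each at most $C_d\log T$. ∎

#### 5.1.2 Proof of Theorem 4(b)

Fix a policy, an integer $n\le T$ and $m\in[1,T]$. Use the design
$$p_a(x)=\frac1n\sum_{t\le n}\mathbb P_f(A_t(x)=a),$$
so that $\mathrm{Regret}_n(\pi,f)=n\int\sum_ap_a\Delta_a$.

For a context $x$, let $g^x$ be obtained from $f$ by replacing every $f_a$ with $\min\{f_a,\underline f(x)\}$ on $\{y\le x\}$. For $b\in\mathcal A^p(x)$, let $g^{x,b}$ be obtained from $g^x$ by replacing $g^x_b$ with $\max\{g_b^x,\overline f_b(x)\}$ on $\{y\ge x\}$. Both are instances. At $x$, the best reward is $\underline f(x)$ under $g^x$. Under $g^{x,b}$ it is $\overline f_b(x)$, and $b$ is the only best arm.

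For either alternative $g$, (3) gives $\sum_a\int p_a(f_a-g_a)^2\le2/m$. Consider the laws of the seed and the first $n$ rounds. By the chain rule and Assumption B, their Kullback–Leibler divergence is at most $2Jn/m$. By Pinsker's inequality,
$$\mathrm{TV}(\mathbb P_f,\mathbb P_g)\le\sqrt{Jn/m}.\tag{11}$$

Suppose $m\ge4J/q^2$, and take $n=\lfloor q^2m/(4J)\rfloor\ge q^2m/(8J)$. Unbiasedness at $g^{x,b}$ and (11) give $p_b(x)\ge q/2$ for all $b\in\mathcal A^p(x)$. Thus $\theta^p\le\frac2q\sum_ap_a\Delta_a$, and
$$\mathcal G_m(f)\le\frac mn\Big(1+\frac2q\Big)\mathrm{Regret}_n(\pi,f)\le\frac{24J}{q^3}\mathrm{Regret}_T(\pi,f).$$

Now suppose $m<4J/q^2$. The law of $A_1(x)$ does not depend on the instance, so it gives every arm probability at least $q$. Hence $\mathrm{Regret}_1(\pi,f)\ge q\int\max_a\Delta_a$. A design supported on best arms gives $\mathcal G_m(f)\le m\int\max_a\Delta_a$, so the same inequality holds. ∎

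#### 5.1.3 Proofs of Proposition 1 and Corollary 1

*Proof of Proposition 1.* Fix $m\le T$. Call $B=[x',x'']\in\mathcal B_b$ *tested* if $s=\underline\Delta_b(B)$ satisfies $s^{-2}\le T|B|$. For a tested box, put $\epsilon=4K/(ms^2)$ and
$$H=\{y\in B:|[y,x'']|\le\epsilon\},\qquad H'=\{y\in B:|[x',y]|\le\epsilon\}.$$
Both sets have volume at most $\epsilon\ell^d$ by Lemma 5(a). Give arm $b$ probability $1/K$ on the union of its sets $H$, and give all remaining probability to a best arm.

Let $x$ be an interior point of a tested box, outside $H\cup H'$. Let $v=\sup f_b+s/2=\inf f_*-s/2$, with the extrema over the interior of the box. The set $[x,x'']\cap H$ has volume at least $\epsilon$, and $m\epsilon(s/2)^2/K=1$, so $\overline f_b(x)\le v$. Likewise $|[x',x]|>\epsilon$ gives $\underline f(x)\ge v$. Hence $b\notin\mathcal A^p(x)$.

Now bound $\theta^p$ by $\sum_b\Delta_b\mathbf 1\{b\in\mathcal A^p\}$. A tested box contributes at most
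$$m(2|H|+|H'|)\,\overline\Delta_b(B)\le12K\ell^d\,\overline\Delta_b(B)/s^2$$
to (4). Any other box contributes at most $T|B|\,\overline\Delta_b(B)$. ∎

*Proof of Corollary 1.* We apply Theorem 4(a) and Proposition 1. Part (iii) follows by using the given boxes and $\sum_i\sqrt{T|B_i|}\le\sqrt{kT}$.

For a cube $B=[x',x'']$, let $o(B)=\sum_a(f_a(x'')-f_a(x'))$. Then $\overline\Delta_b(B)\le\underline\Delta_b(B)+2o(B)$. Call $B$ *clean* if $o(B)<\Delta/2$ and $\mathrm{gap}\ge\Delta$ at some point of $B$. In a clean cube, one arm is best throughout and every other arm has $\underline\Delta_b(B)\ge\Delta/2$. So each of its terms in Proposition 1 is at most $6/\Delta$. In case (ii), all cubes whose side is a small enough multiple of $\Delta$ are clean, which proves (ii).

For (i) we may assume $T\Delta^2\ge1$. Choose a dyadic $h\le1$ with $1\le Th^d\Delta^2\le2^d$. Cover $[0,1]^d$ by the maximal clean dyadic cubes of side at least $h$, together with the remaining dyadic cubes of side $h$.

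The dyadic cubes of side $r$ form at most $dr^{1-d}$ diagonal chains, along which $o$ telescopes. So their values of $o$ sum to at most $Kdr^{1-d}$. The parent of a maximal clean cube has $o\ge\Delta/2$. Hence there are $\tilde O(h^{1-d}/\Delta)$ maximal clean cubes, and they contribute $\tilde O(h^{1-d}\Delta^{-2})=\tilde O(Th)$.

A remaining cube has terms at most
$$2Th^do(B)+\sqrt{Th^d}\le Th^d(2o(B)+\Delta).$$
It satisfies either $\Delta\le2o(B)$ or $B\subseteq\{\mathrm{gap}<\Delta\}$. So these cubes contribute $\tilde O(Th+T\Delta|\{\mathrm{gap}<\Delta\}|)$. Finally $Th\le2T^{1-1/d}\Delta^{-2/d}$. The choice $\Delta=T^{-1/(d+2)}$ gives the worst case bound. ∎

#### 5.1.4 Proof of Lemma 1

We use Assouad's method [21]. Let $N=\lceil(T\Delta^2)^{1/d}\rceil\ge1/\Delta$ and $M=\lfloor1/(3\Delta)\rfloor$. Partition $[0,1]^d$ into $N^d$ equal cells indexed by $i\in\{0,\dots,N-1\}^d$. Group the cells into layers according to $\sum_ki_k$. There are between $N$ and $dN$ layers. Mark the $M$ largest, which together contain at least $MN^{d-1}/d$ cells.

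Let $j(i)$ be the number of marked layers strictly below that of $i$. On cell $i$ set
$$f_1=(2j(i)+1)\Delta,\qquad f_2=2(j(i)+\xi_i)\Delta,\qquad f_a=0\quad(a\ge3),$$
where $\xi_i\in\{0,1\}$ is arbitrary on marked layers and zero elsewhere. Distinct cells in a layer are incomparable. So every $\xi$ gives an instance, and its gap is at least $\Delta$.

Changing one $\xi_i$ changes the best arm on cell $i$. The two resulting laws have divergence at most $4J\Delta^2TN^{-d}\le4J$. By the Bretagnolle–Huber inequality [21], the two probabilities of a suboptimal pull in round $t$, given that $X_t$ lies in cell $i$, sum to at least $e^{-4J}/2$. So the regret averaged over $\xi$ is at least
$$\frac{MN^{d-1}}d\cdot\frac{T\Delta}{N^d}\cdot\frac{e^{-4J}}4\ge\frac{e^{-4J}}{48d}\,T^{1-1/d}\Delta^{-2/d}.\qquad∎$$

### 5.2 Confidence band results

#### 5.2.1 Proof of Proposition 2

Condition on the past at the start of an epoch, so that its rounds are i.i.d. Fix an arm $a$ and a grid box $B=[x',x'']$. By Hoeffding's inequality, applied conditionally on the contexts and arms of the epoch, each of the following fails with probability at most $e^{-\eta}$.

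- $y_a^+(B)\ge f_a(x')$. Failure requires at least $N/2+\sqrt{N\eta/2}$ negative errors.
- If $u=\sqrt{2\eta/N}/\kappa\le1$, then $y_a^+(B)\le f_a(x'')+u$. Indeed, the expected number of errors not exceeding $u$ is at least $N/2+2\sqrt{N\eta/2}$.
- The two symmetric statements for $y_a^-(B)$.

If $\mathbb EN\ge8\eta$, Chernoff's bound also gives $N\ge\mathbb EN/2$ outside probability $e^{-\eta}$.

The summands of $Z(B,a,v)$ differ from their mean by at most $3K$ and have second moment at most $8K|S|$. By Bernstein's inequality, outside probability $2e^{-\eta}$,
$$|Z-\mathbb EZ|\le4\sqrt{Kn|S|\eta}+2K\eta.\tag{12}$$
Let $\mathcal E$ be the event that all these statements hold for all epochs, arms, grid boxes and grid levels. Its complement has probability at most $TK(T+1)^{2d}(2T+7)e^{-\eta}\le1/(10T)$.

(a) Coverage follows from the first statement, its symmetric version and monotonicity. The width bounds are trivial if $M<\Lambda$. Otherwise $M\ge32\eta$, since $\kappa\le1/2$. The largest grid box inside $[x,y]$ omits volume at most $2d/T$, so it has $\mathbb EN\ge M-2d\ge M/2\ge8\eta$. Hence $N\ge M/4$ and $u\le\sqrt{\Lambda/M}\le1$, and the width bounds follow.

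(b) Let $\phi(z)=\mathbb E\psi(z+\varepsilon)$. Since $\mathbb P(|\varepsilon|\le1)\ge2\kappa$,
$$2\kappa(z'-z)\le\phi(z')-\phi(z)\le z'-z\qquad(0\le z\le z'\le1).$$
We have $\mathbb EZ(B,b,v)=n\int_S(\phi(f_{\hat a})-\phi(f_b))$. Since $b$ is active on $S$, this is at most $n\int_B\theta$, and (12) gives the first claim.

For the second, let $I=n\int_S(f_{\hat a}-f_b)$. On $S$ we have $f_{\hat a}\ge L_*\ge v\ge f_b+\sigma$, so $n|S|\le I/\sigma$. By (12),
$$n\Theta(B)\ge2\kappa I-8\sqrt{KI\eta/\sigma}-4K\eta\ge\kappa I-\frac{16K\eta}{\kappa\sigma}-4K\eta\ge\kappa\Big(I-\frac{3K\Lambda}\sigma\Big).\qquad∎$$

#### 5.2.2 Proof of Theorem 5

(a) Honesty follows from Proposition 2(a). We keep the notation of Section 5.1.1. Lemma 3 uses only Proposition 2(a), and Lemmas 2 and 4 use in addition only (1) and (5). So we first prove (5) for $\pi^\circ$.

Assume the hypothesis of (5), which forces $\rho<1$. We check the condition of Lemma 3 with $j=0$, $s=\rho$ and $v=U_b^R(x)$. Here $n|W_i|=768K\Lambda/s^2$. In particular, all sides of $W_i$ exceed $4d/T$, so $W_i$ lies in a grid box of at most twice its volume. Thus $\gamma^i\ge\bar\omega/2$ on $W_i$, where $\bar\omega$ is the average of $\omega^i$ over $W_i$.

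At each $w\in W_i$ we have $U_b^i(w)\ge v>L_*^i(w)+s$. So either $b$ is the only active arm at $w$, and hence the leader, or
$$\omega^i(w)>s\qquad\text{and}\qquad U_*^i(w)-L_b^i(w)\le\omega^i(w)+D_i .$$
If the first case covers half of $W_i$, then $M_i\ge n|W_i|/(2K)$, which suffices. Otherwise $\bar\omega\ge s/2$. By Markov's inequality, the second case then holds together with $\omega^i\le4\bar\omega$ on at least a quarter of $W_i$. On that set,
$$P_b^i\ge\frac{\bar\omega/2}{K(4\bar\omega+D_i)}\ge\frac s{8K(s+D_i)}.$$
So again $M_i\ge24\Lambda/(s(s+D_i))$, and Lemma 3 proves (5).

Next we show that $n\int\omega\le2\Gamma'\mathcal W_T^*(f)$. This is clear if $m<1$, because $\mathcal W_1=1$. For $m\ge1$, Step 1 of Proposition 3 is unchanged. In Step 2, form the groups $G$ and boxes $B$ from $F_b$ instead of $E_b$. Lemma 4 again gives (10), and now $\Theta(B)\ge\int_G\omega$ because widths decrease with time. Summing over groups gives
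$$n\int_{F_b}\omega(x)s(x,y)^2dx\le\Gamma'\Delta_b(y).$$
With (8), this yields $n\int_{F_b}\omega\le2\Gamma'm\int p_b\Delta_b$. Outside $\bigcup_bF_b$, (7) gives $\mathcal A\subseteq\mathcal A^p$. Together with $L_*\ge\underline f$, this gives $\omega\le\omega^p$ there. Adding these bounds and minimizing over $p$ proves the claim.

On $\mathcal E$, the leader has gap at most $\omega$. So a round of the next stage has expected loss at most $\int(2\omega+\gamma)\le2(2\ell)^d\int\omega$, by Lemma 5(b). No round costs more than $2=2\mathcal W_1$. The summation at the end of Section 5.1.1 completes the proof.

(b) We use the design and the alternatives of Section 5.1.2. Suppose $m\ge100J$, and take $n=\lfloor m/(100J)\rfloor$, so that the bound in (11) is at most $1/10$.

If $\#\mathcal A^p(x)\ge2$, let $b$ maximize $\overline f_b(x)$ and let $b'$ be another arm in $\mathcal A^p(x)$. By honesty and (11), the report at $x$ in a round $t\le n$ is true for all of $g^x$, $g^{x,b}$ and $g^{x,b'}$ with $\mathbb P_f$-probability at least $2/5$. Such a report cannot be an arm. So it is an interval containing $\underline f(x)$ and $\overline f_b(x)$, and its width is at least $\omega^p(x)$. Hence
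$$\mathrm{Loss}_T(\pi,f)\ge\frac25\cdot\frac nm\,\mathcal W_m(f)\ge\frac{\mathcal W_m(f)}{500J}.$$

If $m<100J$, then $\mathcal W_m(f)<100J$. The law of the first report does not depend on the instance. With probability at least $7/10$, it is true for the three constant instances $(0,0,0,\dots)$, $(1,0,0,\dots)$ and $(0,1,0,\dots)$, and then it has width at least $1$. So $\mathrm{Loss}_T(\pi,f)\ge7/10$, which suffices. ∎

## 6 An auxiliary result

**Lemma 5.** *(a) If $\epsilon\ge1/T$, then $\int\min\{1,\epsilon/\prod_iu_i\}\,du\le\epsilon\ell^d$.*

*(b) If $g\ge0$ is integrable, then, with the maximum taken over grid boxes,*
$$\int\max_{B\ni w}\Big(\frac1{|B|}\int_Bg\Big)dw\le(2\ell)^d\int g.$$

*Proof.* Let $k(u)=\prod_i\min\{T,1/|u_i|\}$. Its integral over $[0,1]^d$ is $(1+\log T)^d\le\ell^d$.

For (a), the integrand is at most $\epsilon k(u)$. Indeed, either $k(u)=1/\prod_iu_i$, or some $u_i<1/T$ and then $k(u)\ge T\ge1/\epsilon$.

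For (b), every side of a grid box $B$ is at least $1/T$, so $1/|B|\le k(w-x)$ whenever $w,x\in B$. The maximum is therefore at most $\int g(x)k(w-x)\,dx$. Integrating in $w$ gives the claim, since $k$ has integral at most $(2\ell)^d$ over $[-1,1]^d$. ∎
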